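# Flat rational homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat rational homology sphere is a closed flat Riemannian manifold of dimension $n\ge 2$ with the rational homology of $S^n$. We prove that its fundamental group is solvable. In Section 1 we restate the problem in terms of finite groups acting on tori and dispose of normal 2-subgroups and 3-subgroups. In Section 2 we study the other normal $p$-subgroups through their weights on the spin module. In Section 3 we exclude non-abelian minimal normal subgroups, using the classification of finite simple groups. In Section 4 we deduce the main theorem, a version for crystallographic groups with torsion, and the solvability of the fundamental group of a flat Calabi–Yau manifold with real holonomy.

**Contents**

- §0. Introduction
- §1. Admissible actions on tori
- §2. Normal $p$-subgroups and the spin module
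- §3. Non-abelian minimal normal subgroups
- §4. Solvability of the fundamental group

## §0. Introduction

By Bieberbach's theorem, a closed flat manifold $M$ of dimension $n$ is the quotient of a torus by a free affine action of a finite group $G$ containing no translations. We call $G$ the *holonomy group* and its representation on $V=\mathbb R^n$ the *holonomy representation*. One has $H^i(M,\mathbb R)\simeq(\wedge^iV)^G$.

We call $M$ a *flat rational homology sphere* if $n\geq 2$ and $H^*(M,\mathbb Q)\simeq H^*(S^n,\mathbb Q)$. The Euler number of $M$ is zero, so $n$ is odd. The classical example is the Hantzsche–Wendt threefold. Szczepański [Sz] found examples in every odd dimension $n\ge3$. Every orientable flat $n$-manifold with holonomy group $C_2^{\oplus(n-1)}$ is also an example (see [MR]).

The fundamental groups of these examples are solvable. Spherical and hyperbolic rational homology spheres, on the other hand, can have non-solvable fundamental group. It is natural to ask whether this can happen in the flat case. The vanishing of $b_1$ does not prevent it:

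**Theorem ([AK], [HiS]).** *Every finite group is the holonomy group of a closed flat manifold. If the group is perfect and non-trivial, the manifold can be chosen with $b_1=0$.* □

Two earlier results bear on the question. Hiss and Szczepański [HS] proved that a non-trivial holonomy representation is reducible. By taking the determinant of a proper summand, one sees that the holonomy group of a flat rational homology sphere is not perfect. Lutowski and Szczepański [LuS] showed that every closed flat manifold of dimension at most $14$ has solvable fundamental group. As far as we know, the question was open in dimension $15$ and above. Our result is:

**Theorem (0.1).** *The fundamental group of every flat rational homology sphere is solvable.*

The proof is an induction in which torsion has to be allowed. It also gives the following:

**Theorem (0.2).** *Call a crystallographic group $\Gamma$ rationally acyclic if $H^i(\Gamma,\mathbb Q)=0$ for all $i>0$.*

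*(I) A rationally acyclic crystallographic group with no element of prime order $p\ge5$ is solvable.*

*(II) Every finite solvable group embeds in the point group of a rationally acyclic crystallographic group with no element of odd prime order.*

We add two remarks. First, (I) does not follow from Burnside's $p^aq^b$ theorem,because by (II) the order of the point group may be divisible by any given primes. Secondly, the prime $5$ cannot be left out of (I), as the affine Weyl group of type $\tilde A_4$ shows.

There is a parallel question in complex geometry. Let $X=A/G$ be a free quotient of an abelian variety of dimension $n\ge2$ by a finite group without translations. Following Oguiso and Sakurai [OS], we call $X$ a *Calabi–Yau manifold of Type A* if $K_X$ is trivial and $h^i(\mathcal O_X)=0$ for $0<i<n$. We say that $X$ has *real holonomy* if the representation of $G$ on $\operatorname{Lie}(A)$ is the complexification of a real representation. For $n=3$, it is proved in [OS] that $G$ is $C_2^{\oplus2}$ or $D_8$ and that the holonomy is real.

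**Corollary (0.3).** *In every dimension, a Calabi–Yau manifold of Type A with real holonomy has solvable fundamental group.*

Our argument uses the reality of the representation, and it does not answer the following:

**Question.** Does (0.3) hold without the assumption on the holonomy? □

The outline of the proof is as follows. A normal 2-subgroup or 3-subgroup of $G$ allows us to pass to a smaller torus. If there is no such subgroup, the absence of invariant forms makes $G$ transitive on the spin weights of any normal elementary abelian subgroup. Together with freeness, this forces $G$ to have a non-abelian minimal normal subgroup. Invariant 4-forms then reduce us to a very small representation of a single simple group, and none of these can support a free action.

The use of the principal block in Section 3 is taken from [HS]. The 4-forms used there are classical (see [Kr] for the quaternionic case). Apart from the quoted reducibility theorems, the classification of finite simple groups enters only in (3.4).

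### Notation, Terminology and Convention

**(0.4)** We write $C_m$ for the cyclic group of order $m$, $D_{2m}$ for the dihedral group of order $2m$, and $\mathfrak S_k$ for the symmetric group. Simple groups are named as in [At].

**(0.5)** For a finite group $G$, we denote by $O_p(G)$ the largest normal $p$-subgroup, by $F(G)$ the Fitting subgroup, and by $E(G)$ the product of the components. Recall that $E(G)$ is perfect and centralises $F(G)$. The group $F^*(G)=F(G)E(G)$ contains its own centraliser.

**(0.6)** A real representation $V$ of $G$ always carries an invariant inner product and is identified with its dual. An *invariant form* is an element of $(\wedge^*V)^G$. For $H\subset G$ we put $[V,H]:=(V^H)^\perp$.

**(0.7)** An affine action of $G$ on a torus $T=\Lambda_{\mathbb R}/\Lambda$ determines a class
$$\alpha\in H^1(G,T)\simeq H^2(G,\Lambda).$$
An element $x$ has a fixed point if and only if $\alpha|\langle x\rangle=0$.

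## §1. Admissible actions on tori

In this section we formulate the statement to be proved by induction, and carry out the inductive step.

**Definition (1.1).** A real representation $V$ of a finite group is *acyclic* if it has no non-zero invariant form of positive degree. It is *sparse* if either it is acyclic, or it is reducible of odd dimension $n$ and has no non-zero invariant form of degree $0<i<n$.

A sparse representation clearly has the following two properties:

- (a) it has no non-zero invariant form of positive even degree;
- (b) its proper subrepresentations and its irreducible subrepresentations are acyclic.

**Definition (1.2).** A triple $(G,V,T)$ is *admissible* if:

1. $V$ is a faithful sparse representation of the finite group $G$;
2. $G$ acts affinely on the torus $T=\Lambda_{\mathbb R}/\Lambda$, and $\Lambda_{\mathbb R}\simeq V^{\oplus m}$ for some $m\ge1$;
3. no element of $G$ of prime order $p\ge5$ has a fixed point on $T$.

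By (2), the character of $V$ is rational. If $H$ is a normal subgroup of $G$, then $[\Lambda_{\mathbb R},H]$ is the tangent space of a subtorus. We denote by $T_H$ the quotient of $T$ by this subtorus. The group $G$ acts on $T_H$ with linear part $(V^H)^{\oplus m}$, and $H$ acts on it by translations.

**Theorem (1.3).** *If $(G,V,T)$ is admissible, then $G$ is solvable.*

The proof is completed in Section 4. The inductive step is the following:

**Lemma (1.4).** *Let $(G,V,T)$ be admissible, and assume that $Q:=O_q(G)\ne1$ for $q=2$ or $q=3$. Then there are a solvable normal subgroup $K$ and an admissible triple $(G/K,V',T')$ with $\dim V'<\dim V$.*

*Proof.* Put $V':=V^Q$. It is a proper subrepresentation, hence acyclic.

Let $x\in G$ have prime order $p\ge5$. Averaging over $Q$ gives a decomposition
$$\Lambda\otimes\mathbb Z_p=(\Lambda\otimes\mathbb Z_p)^Q\oplus L,\qquad L^Q=0.$$
Since $Q$ is normal of order prime to $p$, we have $H^2(G,L)=0$. Thus the non-zero class $\alpha|\langle x\rangle$ has non-zero component in the first summand. That summand is the lattice of $T_Q$ tensored with $\mathbb Z_p$. Therefore $x$ has no fixed point on $T_Q$.

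Let $K$ be the kernel of $G$ on $V'$. It acts on $T_Q$ by translations, through a homomorphism $\tau:K\to T_Q$. By what we have just shown, the order of $\operatorname{Ker}\tau$ has no prime factor other than $2$ and $3$. Hence $K$ is solvable by Burnside's theorem.

The group $G/K$ acts on $T':=T_Q/\tau(K)$. Suppose that an element of prime order $p\ge5$ has a fixed point on $T'$. Then some lift of it to $G$ has a fixed point on $T_Q$. A suitable power of this lift has order $p$, a contradiction. □

## §2. Normal $p$-subgroups and the spin module

Throughout this section $(G,V,T)$ is admissible. Our aim is to show the following:

**Proposition (2.1).** *If $G\neq1$ and $O_2(G)=O_3(G)=1$, then $G$ has a non-abelian minimal normal subgroup.*

We first determine the normal elementary abelian subgroups. The character group $\hat Z$ of such a subgroup $Z$ is written additively.

**Lemma (2.2).** *Let $Z\ne1$ be a normal elementary abelian $p$-subgroup of $G$, where $p\ge5$. Put $W:=[V,Z]$. Then $p=5$, and $\hat Z$ has a basis $\lambda_1,\dots,\lambda_k$ such that:*

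1. *the weights of $Z$ on $W_{\mathbb C}$ are the $c\lambda_i$ with $c\in\mathbb F_5^*$, each of multiplicity one;*
2. *$G$ is transitive on the $4^k$ vectors $\sum c_i\lambda_i$ with all $c_i\in\mathbb F_5^*$.*

*Proof.* The character of $V$ is rational. So the weights of $Z$ on $W_{\mathbb C}$, counted with multiplicity, form punctured lines $\mathbb F_p^*\lambda_1,\dots,\mathbb F_p^*\lambda_k$, possibly repeated. The $\lambda_i$ span $\hat Z$ by faithfulness. Put $h:=(p-1)/2$.

The Clifford algebra of $W_{\mathbb C}$ is $\operatorname{End}(\Delta)$, where $\Delta$ is the spin module, of dimension $2^{hk}$. As a $\mathbb Z/2$-graded $G$-module, this algebra is $\wedge^*W_{\mathbb C}$. Hence its only even invariants are the scalars.

Having odd order, $Z$ lifts uniquely to $\operatorname{Spin}(W)$. Its weights on $\Delta$, with multiplicity, are
$$\frac12\sum_{i=1}^k(\pm1\pm2\pm\cdots\pm h)\lambda_i ,\tag{$*$}$$
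where all signs are chosen independently. Let $\Omega$ be the set of these weights. The projectors onto the weight spaces are even elements, and $G$ permutes them. The sum over an orbit is invariant, hence equal to $1$. Therefore $G$ is transitive on $\Omega$. In particular, all weights have the same multiplicity, and $|\Omega|$ is a power of $2$. Changing one sign in $(*)$ changes the weight, so $|\Omega|>1$ and $0\notin\Omega$.

The sums $\pm1\pm\cdots\pm h$ give all integers of absolute value at most $h(h+1)/2$ with the same parity as $h(h+1)/2$. If $h=3$, one of them is $0$. If $h\ge4$, one of them is $0$ or $p$. Either case would give $0\in\Omega$. Thus $p=5$.

Now $(\pm1\pm2)/2$ takes each value in $\mathbb F_5^*$ once. So the fibres of the map
$$\sigma:(\mathbb F_5^*)^k\longrightarrow\Omega,\qquad(c_i)\longmapsto\sum c_i\lambda_i,$$
all have the same cardinality. Call a coset of $\mathbb F_5\lambda_i$ an *$i$-line*.

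**Claim (2.3).** *Every $i$-line meeting $\Omega$ contains exactly four points of $\Omega$.*

*Proof of Claim.* For a function $f$ on $\hat Z$, let $J_if(v)$ be the sum of $f$ over the $i$-line through $v$. The operators $J_i$ commute and satisfy $(J_i-1)(J_i-4)=4$. The characteristic function $u$ of $\Omega$ is a positive multiple of $\prod_i(J_i-1)\delta_0$. Each $J_i-1$ preserves non-negative functions. Hence
$$(J_i-4)u\ge0,\qquad (J_i-4)(J_j-4)u\ge0\quad(i\ne j).$$
By the first inequality, an $i$-line meeting $\Omega$ contains at least four points of $\Omega$.

Suppose that the $i$-line through $v$ lies in $\Omega$, and let $v'\in\Omega$ lie on the $j$-line through $v$. We show that the $i$-line through $v'$ lies in $\Omega$ as well. We may assume that $\lambda_i$ and $\lambda_j$ are independent.

Assume that a point $z$ of this line is not in $\Omega$. The $i$-line and the $j$-line through $z$ both meet $\Omega$, so $J_iu(z)=J_ju(z)=4$. Then
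$$(J_i-4)(J_j-4)u(z)\le24-16-16<0,$$
a contradiction.

Any two points of $\Omega$ can be joined inside $\Omega$ by changing the $c_j$ one at a time. So if one $i$-line lies in $\Omega$, then $\Omega$ is a union of $i$-lines. This is impossible, because $|\Omega|$ is a power of $2$. □

By the Claim, the unique point outside $\Omega$ on the $i$-line through $v=\sigma(c)$ is $v-c_i\lambda_i$. Hence $v$ determines every $c_i$, and $\sigma$ is injective. Every vector of $\mathbb F_5^k$ is a difference of two elements of $(\mathbb F_5^*)^k$. Therefore the $\lambda_i$ are linearly independent. □

*Proof of (2.1).* By (2.2), we have $F(G)=P:=O_5(G)$. If $P=1$, there is nothing to prove. So assume $P\ne1$. Let $Z$ be the group of central elements of $P$ of order dividing $5$, and use the notation of (2.2). The weight spaces have dimension one, so $C_G(Z)$ acts on $W$ through an abelian group.

In particular, $E(G)$ acts trivially on $W$ and so meets $Z$ trivially. The centre of $E(G)$ lies in the centre of $P$, and must therefore be trivial. Thus, if $E(G)\neq1$, it is a product of non-abelian simple groups and we are done.

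Assume for a contradiction that $E(G)=1$, so that $C_G(P)\subset P$.

The kernel of $G$ on $W$ meets $Z$ trivially. Being normal, it meets $P$ trivially, so it centralises $P$ and is trivial. It follows that $C_G(Z)$ is an abelian normal subgroup, and hence equals $P$. If $P$ had a weight $\psi$ of order greater than $5$ on $W_{\mathbb C}$, then the Galois conjugate $\psi^6$ would be another weight with the same restriction to $Z$. This contradicts (2.2)(1). Hence $C_G(Z)=P=Z$.

So $\bar G:=G/Z$ is a group of monomial $k\times k$ matrices over $\mathbb F_5$. Let $D$ be its diagonal subgroup. By (2.2)(2), $4^k$ divides $|\bar G|$. On the other hand, $|\bar G/D|$ divides $k!$, whose $2$-part is less than $2^k$. Therefore
$$|D|>2^k.\tag{$**$}$$

We lift $D$ to a Sylow 2-subgroup of its preimage in $G$. Write $Z=\bigoplus Z_i$ for the decomposition dual to the basis $(\lambda_i)$, and put $W_i:=[V,Z_i]$. Let $\mu_i:D\to\mathbb F_5^*$ be the character of $D$ on $Z_i$. We identify $\mathbb F_5^*$ with the group of complex fourth roots of unity.

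An element of $\operatorname{Ker}\mu_j$ preserves each of the four weight lines in $(W_j)_{\mathbb C}$. Its eigenvalues on them are fourth roots of unity. By rationality they lie in $\mathbb Q(\zeta_5)$, so they are $\pm1$.

For a union $I$ of $\bar G$-orbits in $\{1,\dots,k\}$, put $D(I):=\bigcap_{i\in I}\operatorname{Ker}\mu_i$. This is a normal subgroup of $\bar G$. Call $I$ *small* if $[D:D(I)]\le2^{|I|}$. The empty set is small. Choose a maximal small $I$. By $(**)$, the normal subgroup $Z':=\bigoplus_{i\notin I}Z_i$ is non-trivial.

The group $Z'$ acts on $T_{Z'}$ by translations, through a $G$-equivariant homomorphism $\tau:Z'\to T_{Z'}[5]$. Take $z\in Z'$ with non-trivial component in every $Z_i$ with $i\notin I$. It has no eigenvalue $1$ on $[V,Z']$. If $\tau(z)=0$, then $z$ would have a fixed point in every fibre of $T\to T_{Z'}$. Hence $\tau\ne0$.

Since $|D|$ is prime to $5$, it follows that for some $i\notin I$ the character $\mu_i$ occurs in the complexification of
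$$V^{Z'}=V^Z\oplus\bigoplus_{j\in I}W_j.$$
Let $I'$ be the orbit of $i$. We show that $I\cup I'$ is small, contrary to the choice of $I$.

*Case 1: $\mu_i$ occurs in $(W_j)_{\mathbb C}$ for some $j\in I$.* Then $\mu_i$ takes only the values $\pm1$ on $D(I)$. So do its $\bar G$-conjugates. Hence $[D(I):D(I\cup I')]\le2^{|I'|}$.

*Case 2: $\mu_i$ occurs in $(V^Z)_{\mathbb C}$.* Let $\Sigma$ be the $\bar G$-orbit of $\mu_i$. Suppose that $\mu_i^{-1}\notin\Sigma$. Consider the operator on $(V^Z)_{\mathbb C}$ which is $\sqrt{-1}$ on the $D$-weights in $\Sigma$, is $-\sqrt{-1}$ on those in $\Sigma^{-1}$, and is zero on the others. It is real, skew and $G$-equivariant. It thus gives a non-zero invariant 2-form, which is impossible.

So $\mu_i^{-1}\in\Sigma$. If $\mu_i^2=1$, then $[D:D(I')]\le2^{|I'|}$. Otherwise, for every $a\in I'$ there is $b\in I'$ with $b\ne a$ and $\mu_b=\mu_a^{-1}$. Then $[D:D(I')]\le4^{|I'|/2}=2^{|I'|}$.

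In both cases $I\cup I'$ is small. □

## §3. Non-abelian minimal normal subgroups

The aim of this section is to show the following:

**Proposition (3.1).** *If $(G,V,T)$ is admissible, then $G$ has no non-abelian minimal normal subgroup.*

Assume to the contrary that $N=S_1\times\cdots\times S_k$ is one. The $S_i$ are isomorphic non-abelian simple groups. Put $S:=S_1$.

**Lemma (3.2).** *Let $Y$ be an isotypic component of the $N$-module $[V,N]$. Then:*

1. *$Y$ is absolutely irreducible under $N$;*
2. *either exactly one $S_i$ acts non-trivially on $Y$, or $S\simeq A_5$ and $Y$ is the tensor product of 3-dimensional representations of two of the factors.*

*Proof.* Let $H$ be the stabiliser of $Y$. The sum of the $G$-translates of a non-zero $H$-invariant form of positive degree on $Y$ is a non-zero $G$-invariant form. So $Y$ has no non-zero $H$-invariant form of positive even degree.

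For a subalgebra $\mathfrak k\subset\mathfrak{so}(Y)=\wedge^2Y$, put
$$\Phi(\mathfrak k):=\sum_a\omega_a\wedge\omega_a\in\wedge^4Y,$$
where $(\omega_a)$ is an orthonormal basis of $\mathfrak k$. The same definition applies to a non-degenerate subalgebra of $\mathfrak{so}(Y_{\mathbb C})$.

(1) Let $\mathfrak k$ consist of the skew elements of the simple algebra $\mathcal E:=\operatorname{End}_N(Y)$. Then $\Phi(\mathfrak k)$ is $H$-invariant, hence zero.

As an $\mathcal E$-module, $Y$ is an orthogonal sum of isometric copies of one simple module. There are at least two copies, because a non-abelian simple group does not embed in the multiplicative group of the quaternions. Suppose that $\mathfrak k\ne0$. Choose $y_1,y_2$ in the first copy with $\omega_a(y_1,y_2)\neq0$ for some $a$. Let $y_3,y_4$ be the corresponding vectors in the second copy. Then
$$\Phi(\mathfrak k)(y_1,y_2,y_3,y_4)=2\sum_a\omega_a(y_1,y_2)^2>0,$$
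a contradiction. So all elements of $\mathcal E$ are symmetric, and $\mathcal E=\mathbb R$.

(2) Write $Y_{\mathbb C}=U_1\otimes\cdots\otimes U_j$, where the $U_i$ are non-trivial irreducible representations of distinct factors. Assume $j\ge2$, and let $U_1$ have the least dimension. Each $U_i$ has dimension at least $3$. Each is self-dual, so it carries an invariant symmetric or alternating form. Let $\mathfrak g_i\subset\mathfrak{so}(Y_{\mathbb C})$ be the Lie algebra of this form, and put $\Phi_i:=\Phi(\mathfrak g_i)$.

The group $H$ permutes the $\Phi_i$, so their elementary symmetric functions vanish. Thus $\prod_i(t-\Phi_i)=t^j$. Putting $t=\Phi_1$, we get $\Phi_1^j=0$.

Put $U':=U_2\otimes\cdots\otimes U_j$ and $r:=\dim U'$. Restrict $\Phi_1$ to $\Pi\otimes U'$, where $\Pi\subset U_1$ is a non-degenerate plane. Only the Lie algebra of $\Pi$ contributes to the restriction. Up to a non-zero scalar, the restriction is:

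- the square of a non-degenerate 2-form in $2r$ variables, in the symmetric case;
- the complexified fundamental 4-form of $\mathbb H^{r/2}$, in the alternating case. Its $(r/2)$-th power is non-zero [Kr].

In both cases $\Phi_1^{\lfloor r/2\rfloor}\ne0$. So $\lfloor r/2\rfloor<j$, while $r\ge3^{j-1}$. This forces $j=2$ and $r=3$. Hence $\dim U_1=\dim U_2=3$. Then $S$ is a simple subgroup of $\mathrm{SO}(3)$, that is, $S\simeq A_5$. □

Next we use freeness.

**Lemma (3.3).** *Let $x\in S$ have prime order $p\ge5$. Let $y\in S$ be an element of order prime to $p$ which normalises $\langle x\rangle$ and induces on it an automorphism of order $e$. Then there is a non-trivial, absolutely irreducible real representation $U$ of $S$ such that:*

1. *$U$ extends to an acyclic representation of a group $B$ with $S\subset B\subset\operatorname{Aut}(S)$;*
2. *$U$ belongs to the principal $p$-block of $S$;*
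3. *$y$ has an eigenvalue of order $e$ on $(U^x)_{\mathbb C}$.*

*Proof.* Put $C:=C_G(S)$ and $\Lambda_0:=\Lambda\cap[\Lambda_{\mathbb R},S]$. The perfect group $S$ acts trivially on the lattice $\Lambda/\Lambda_0$. Hence $H^i(S,\Lambda/\Lambda_0)=0$ for $i=1,2$, and $H^2(S,\Lambda_0)\simeq H^2(S,\Lambda)$.

Let $L$ be the summand of $\Lambda_0\otimes\mathbb Z_p$ in the principal block of $S$. The other blocks have no cohomology. So the $p$-part of $\alpha|S$ is a $C$-invariant element of $H^2(S,L)$. Its restriction to $\langle x\rangle$ is non-zero, and is fixed by $\langle y\rangle\times C$.

Cup product gives an equivariant isomorphism
$$H^2(\langle x\rangle,L)\simeq\hat H^0(\langle x\rangle,L)\otimes\operatorname{Hom}(\langle x\rangle,\mathbb Q/\mathbb Z).$$
Hence $L^x/pL^x$ has a one-dimensional composition factor on which $C$ acts trivially and $y$ acts with order $e$. Passing to characteristic zero, we find an irreducible constituent $U\boxtimes\Theta$ of the $(S\times C)$-module $V_{\mathbb C}$ with the following properties. The representation $U$ is non-trivial and satisfies (2) and (3), and the reduction of $\Theta$ modulo $p$ has a trivial composition factor.

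Now $C$ contains $S_2\times\cdots\times S_k$. By (3.2), a non-trivial constituent of $\Theta$ under this subgroup is a 3-dimensional representation of a factor $A_5$. In that case $p=5$, and the constituent stays irreducible modulo $5$. So $\Theta$ has a trivial constituent under $S_2\times\cdots\times S_k$.

Therefore $U=Y_{\mathbb C}$ for an isotypic component $Y$ on which only $S$ acts non-trivially. In particular, $U$ is real. The group $C$ preserves $Y$, and by (3.2)(1) it acts on $Y$ through a character with values $\pm1$. This character is $\Theta$. It is trivial modulo the odd prime $p$, so it is trivial.

The stabiliser $H$ of $Y$ normalises $S$. Thus $B:=H/C$ is a subgroup of $\operatorname{Aut}(S)$ which acts on $Y$. The subrepresentation $\operatorname{Ind}_H^GY$ of $V$ is irreducible, hence acyclic. So $Y$ is acyclic for $B$. □

Proposition (3.1) now follows from the next lemma.

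**Lemma (3.4).** *For every non-abelian finite simple group $S$, one can choose $p,x,y$ as in (3.3) so that no $U$ satisfies (1), (2) and (3) of (3.3).*

*Proof.* Let $U$ satisfy (1), and let $d$ be its degree and $\chi$ its character. Acyclicity gives
$$\sum_{g\in B}\det(1+g\,|\,U)=|B|.\tag{$\dagger$}$$
All the terms are non-negative, because $U$ is orthogonal. Hence $2^d\le|B|$. Moreover, $\det U$ is a non-trivial quadratic character of $B/S$. So $\chi$ is fixed by an element of order $2$ of $\operatorname{Out}(S)$.

For $A_n$ with $n\ge15$, every non-trivial irreducible representation other than the standard one has degree at least $n(n-3)/4>\log_2n!$, by [Ra]. For all other simple groups, the inequality $2^d\le|\operatorname{Aut}(S)|$ forces $d\le250$. For groups of Lie type this follows from the lower bounds of [LaS]. All irreducible representations of simple groups of degree at most $250$ are listed, with their indicators, in [HM].

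We take from this list the real representations with $2^d\le|\operatorname{Aut}(S)|$. We discard the groups with $|\operatorname{Out}(S)|$ odd. We also discard the following pairs, which are interchanged by the outer automorphism [At]: those of degree $3$ for $A_5$, $7$ for $L_2(13)$, $9$ for $L_2(17)$, $11$ for $M_{12}$, $13$ for $S_4(5)$ and $14$ for $J_2$. The table shows what remains, together with our choice of $p$.

| $S$ | $d$ | $p$ |
|---|---|---|
| $A_5$ | $4,\ 5$ | $5$ |
| $A_6$ | $5,\ 8,\ 9,\ 10$ | $5$ |
| $A_8$ | $7,\ 14$ | $7$ |
| $A_n$ ($n=7$ or $n\ge9$) | $n-1$ | $5$ |
| $L_2(7)$ | $6,\ 7,\ 8$ | $7$ |
| $L_2(11)$ | $10$ | $5$ |
| $L_2(25)$ | $13$ | $13$ |
| $L_3(3)$ | $12,\ 13$ | $13$ |
| $U_3(3)$ | $7$ | $7$ |
| $U_4(2)$ | $6,\ 15$ | $5$ |
| $U_4(3)$ | $21$ | $7$ |
| $U_6(2),\ HS,\ McL$ | $22$ | $11$ |
| $S_4(4)$ | $18$ | $17$ |
| $O_8^+(2)$ | $28$ | $7$ |
| $G_2(3)$ | $14$ | $7$ |

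If $S$ is not in the table, no $U$ satisfies (1). We then take $y=1$ and any $x$ of prime order $p\ge5$, which exists by Burnside's theorem.

*The fourth row.* Take $x=(1\,2\,3\,4\,5)$ and $y=(2\,3\,5\,4)(6\,7)$, so that $e=4$. The element $y$ acts on the orbits of $x$ as a transposition. Its eigenvalues on $U^x$ are therefore $\pm1$, and (3) fails.

In all the other rows, $p$ divides $|S|$ exactly once. A representation with $p\mid d$ then has defect zero, and (2) fails. It remains to treat the following cases. We take $y=1$ unless another choice is made for the group in question.

*$(S,d)=(A_5,4)$, $(L_2(7),6)$, $(L_3(3),12)$.* Here $d=p-1$ and $\chi(x)=-1$. So $U^x=0$, and (3) fails.

*$(S,d)=(A_6,9)$.* Take for $y$ an involution inverting $x$, so that $e=2$. It preserves no eigenspace of $x$ other than $U^x$, so its trace on $U^x$ is $\chi(y)=1$. Since $\dim U^x=1$, condition (3) fails.

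*$(S,d)=(U_4(2),6)$.* Here $S$ is the rotation subgroup of the Weyl group of $E_6$, and $U$ is the reflection representation. The Weyl group contains $\mathfrak S_6\times\langle s\rangle$, where $s$ is a reflection. Take $x=(1\,2\,3\,4\,5)$ and $y=(2\,3\,5\,4)s$. Then $e=4$, while $y$ acts on $U^x$ as $s$. So (3) fails.

*$(S,d)=(S_4(4),18)$.* The normaliser of $\langle x\rangle$ is the Frobenius group $C_{17}\rtimes C_4$. Take $y$ of order $4$ in it. We have $\dim U^x=2$. Condition (3) would make $y^2$ act on $U^x$ as $-1$, and so would give $\chi(y^2)=-2$. But $\chi$ takes only the values $-6$ and $2$ on involutions [At].

*$(S,d)=(L_2(7),8)$, $(A_6,8)$.* The stabiliser of $\chi$ in $\operatorname{Aut}(S)$ has order $336$ and $720$ respectively. The group $S$ has $48$ and $144$ elements of order $p$ respectively, and each such element $g$ has $\dim U^g=2$. Since $\prod_{i=1}^{p-1}(1+\zeta_p^i)=1$, the numbers $\det(1+g^i)$ for $0<i<p$ have geometric mean $4$. Their arithmetic mean is therefore at least $4$. So the left side of $(\dagger)$ is at least
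$$256+4\cdot48>336\qquad\text{and}\qquad256+4\cdot144>720$$
respectively. Hence (1) fails. □

This completes the proof of (3.1). □

## §4. Solvability of the fundamental group

*Proof of (1.3).* We argue by induction on $\dim V$. If $O_2(G)\ne1$ or $O_3(G)\ne1$, we apply (1.4) and the induction hypothesis. Otherwise $G=1$, by (2.1) and (3.1). □

To apply (1.3) to manifolds, we recall the following strengthening of [HS]:

**Theorem (4.1) (Lutowski [Lu]).** *The rational holonomy representation of a closed flat manifold other than a torus has at least two non-isomorphic irreducible constituents.* □

*Proof of (0.1).* Write $M=T/G$, with holonomy representation $V$. The dimension $n$ is odd, $M$ is not a torus, and $(\wedge^iV)^G=0$ for $0<i<n$. By (4.1), $V$ is reducible. So $(G,V,T)$ is admissible, and $G$ is solvable by (1.3). The group $\pi_1(M)$ is an extension of $G$ by $\mathbb Z^n$, so it is solvable as well. □

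*Proof of (0.3).* Write $\operatorname{Lie}(A)=V_{\mathbb C}$. As a real representation this is $V^{\oplus2}$. The hypothesis on $h^i(\mathcal O_X)$ says that $(\wedge^iV)^G=0$ for $0<i<n$. Since $\chi(\mathcal O_X)=0$, the dimension $n$ is odd. By (4.1), applied to the real flat manifold $X$, the representation $V$ is reducible. So $(G,V,A)$ is admissible, and we conclude as before. □

*Proof of (0.2)(I).* Let $\Lambda$ be the translation lattice of $\Gamma$, let $G$ be the point group, and put $V=\Lambda_{\mathbb R}$. Then $V$ is acyclic. An element of $G$ of prime order with a fixed point on $V/\Lambda$ lifts to an element of $\Gamma$ of the same order. So $(G,V,V/\Lambda)$ is admissible, and (1.3) applies. □

*Proof of (0.2)(II).* Consider pairs $(\Gamma,Q)$ of the following kind. The group $\Gamma$ is a rationally acyclic crystallographic group on a space $V$, with no element of odd prime order. The group $Q$ is a finite quotient of $\Gamma$ through which the linear action on $V$ factors. The trivial group gives such a pair.

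Let $D_\infty$ be the infinite dihedral group, acting on $\mathbb R$. Given a pair $(\Gamma,Q)$ and integers $r\ge1$ and $m\ge3$, put
$$\Gamma':=\Big(\prod_{Q}D_\infty^{\,r}\Big)\rtimes\Gamma,\qquad V':=\Big(\bigoplus_Q\mathbb R^r\Big)\oplus V,\qquad Q':=D_{2m}^{\,r}\wr Q.$$
Here $\Gamma$ permutes the factors through the regular action of $Q$.

The group $\Gamma'$ is crystallographic on $V'$ and has no element of odd prime order. Its point group is $C_2^{\oplus r}\wr Q$, which is a quotient of $Q'$ and contains $Q$. A form fixed by all sign changes of the new coordinates lies in $\wedge^*V$, so $\Gamma'$ is rationally acyclic. Thus $(\Gamma',Q')$ is again a pair of the same kind.

Let $H$ be a finite group with an abelian normal subgroup $H_0$ such that $H/H_0$ embeds in $Q$. By the Kaloujnine–Krasner embedding, $H\subset H_0\wr(H/H_0)$. The latter group embeds in $Q'$ for suitable $r$ and $m$. By induction on the derived length, every finite solvable group embeds in the group $Q$ of some pair. One more application of the construction embeds it in a point group. □
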